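# Self-intersection local time of fractional Brownian motion: critical cases, rates of convergence and tails

Claude

*Autonomous unpublished manuscript*

Let $\ell_\varepsilon(T)$ be the centered heat kernel approximation of the self-intersection local time of a fractional Brownian motion in $\mathbb R^d$, $d\ge2$, with Hurst parameter $H$. We prove that, once normalized, $\ell_\varepsilon$ converges to a Brownian motion throughout the closed range $3/(2d)\le H\le 3/4$, in Hölder topology and with all moments. This settles the remaining case of a conjecture of Hu and Nualart. It also covers $d=2$, $H=3/4$, where the normalization is $(\log(1/\varepsilon))^{3/2}$. We bound the rate of convergence in total variation in the whole range, and show that the bound is optimal for $H>2/3$. For $1<Hd<3/2$ we find both tail exponents of the renormalized local time, and we construct the Edwards polymer measure for every coupling constant.

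## 1. Introduction

Let $B$ be a fractional Brownian motion in $\mathbb R^d$, $d\ge 2$, with Hurst parameter $H\in(0,1)$. Its components are independent centered Gaussian processes that start at zero and satisfy $\mathbb E(B^i_t-B^i_s)^2=|t-s|^{2H}$. With $p_\varepsilon$ the density of $N(0,\varepsilon I_d)$, set

$$I_\varepsilon(T)=\int_0^T\!\!\int_0^t p_\varepsilon(B_t-B_s)\,ds\,dt,\qquad \ell_\varepsilon(T)=I_\varepsilon(T)-\mathbb E I_\varepsilon(T).\tag{1}$$

We omit $T$ when $T=1$. Other horizons reduce to this one, because for $b>0$

$$\ell_\varepsilon(b\,\cdot)\overset{\rm law}{=}b^{2-Hd}\,\ell_{\varepsilon b^{-2H}}(\cdot).\tag{2}$$

Extending work of Varadhan (1969) and Rosen (1987), Hu and Nualart (2005) showed that $\ell_\varepsilon$ has a limit $\ell$ in $L^2$ exactly when $Hd<3/2$. For $3/(2d)\le H<3/4$ they obtained a central limit theorem at each fixed $T$, in the spirit of the Brownian results of Yor (1985) and Calais and Yor (1987). They conjectured that it holds for the process in $T$, and asked what happens for $H\ge3/4$.

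Jaramillo and Nualart (2019) proved the conjecture for $3/(2d)<H<3/4$. They also found a Brownian limit for $H=3/4$, $d\ge3$, and a second-chaos limit for $H>3/4$. Their tightness argument uses a moment of order slightly above two and does not reach the line $Hd=3/2$, which they left open. At the point $d=2$, $H=3/4$ of that line, neither paper gives a limit theorem even for fixed $T$.

Varadhan's purpose was to define the Edwards polymer measure, whose density is proportional to $e^{-g\ell}$. Grothaus, Oliveira, da Silva and Streit (2011) constructed it for $Hd<1$, and for $Hd=1$ with small $g$. For $H<\min(3/(2d),2/(d+1))$, Hu, Nualart and Song (2008) proved that some power of $|\ell|$ is exponentially integrable. Our first result covers the whole range of renormalization.

**THEOREM 1.** *Suppose $1\le Hd<3/2$, and set $\theta=\min(1,2-2H)$.*

(i) *For all $g>0$ and $n<\infty$, we have $\ell_\varepsilon\to\ell$ and $e^{-g\ell_\varepsilon}\to e^{-g\ell}$ in $L^n$. In particular, the measures $e^{-gI_\varepsilon}d\mathbb P/\mathbb Ee^{-gI_\varepsilon}$ converge in total variation to a probability equivalent to $\mathbb P$.*

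(ii) *If $Hd>1$, then, as $x\to\infty$,*
$$-\log \mathbb P(\ell>x)\asymp x^{1/(Hd)},\qquad -\log \mathbb P(\ell<-x)\asymp x^{\theta/(Hd-1)}.$$

Here $\asymp$ means that the ratio stays between two positive constants. The tails for planar Brownian motion and for stable processes were found by Bass and Chen (2004) and by Bass, Chen and Rosen (2005).

For the central limit theorem, define

$$a_\varepsilon=\begin{cases}\varepsilon^{3/(4H)-d/2},&3/(2d)<H<3/4,\\ (\log(1/\varepsilon))^{1/2},&H=3/(2d),\ d\ge3,\\ \varepsilon^{1-d/2}(\log(1/\varepsilon))^{1/2},&H=3/4,\ d\ge3,\\ (\log(1/\varepsilon))^{3/2},&H=3/4,\ d=2.\end{cases}$$

**THEOREM 2.** *Suppose $3/(2d)\le H\le3/4$. There is $\sigma=\sigma(H,d)>0$ such that, for all $T>0$ and $0<\alpha<1/2$,*
$$(B,\ \ell_\varepsilon(\cdot)/a_\varepsilon)\longrightarrow(B,\ \sigma\widetilde B)$$
*in law in $C([0,T];\mathbb R^d)\times C^\alpha[0,T]$, where $\widetilde B$ is a real Brownian motion independent of $B$. The $C^\alpha$ norm of $\ell_\varepsilon/a_\varepsilon$ is bounded in every $L^n$, so all moments converge. If $d=2$ and $H=3/4$, then $\sigma=1/(12\pi)$.*

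The speed of convergence is governed by
$$\eta=\varepsilon^{1/(2H)},\qquad \beta=\min(Hd-\tfrac32,\ \tfrac32-2H).$$

**THEOREM 3.** *Suppose $3/(2d)\le H\le3/4$. For small $\varepsilon$,*
$$d_{TV}\Big(\frac{\ell_\varepsilon}{\sqrt{\operatorname{Var}\ell_\varepsilon}},N(0,1)\Big)\le C\delta_\varepsilon,\qquad \delta_\varepsilon=\begin{cases}(\log(1/\eta))^{-3/2},&\beta=0,\\ \eta^{3\beta},&0<\beta<1/6,\\ \eta^{1/2}\log(1/\eta),&\beta=1/6,\\ \eta^{1/2},&\beta>1/6.\end{cases}$$
*If $H>2/3$, the distance is also at least $c\,\delta_\varepsilon$ for some $c>0$.*

We know of no earlier rate in this problem. We do not prove a matching lower bound for $H\le 2/3$. For $2/3<H<3/4$ the exponent is the one that governs the quadratic variation of $B$ [see Nourdin and Peccati (2015)].

All three proofs rest on one martingale, obtained by revealing $B$ from coarse scales to fine ones. Such filtrations are standard for Gaussian multiplicative chaos, where Lacoin (2022) used them to prove a central limit theorem. Hu, Nualart and Song (2008) represented $\ell$ by the Clark–Ocone formula in the time filtration. The scale filtration has two advantages here. Different scales are orthogonal, which gives the correct logarithms in the critical cases. Moreover, most of the variance arrives last and smooths the errors made earlier.

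Section 2 constructs the martingale, and Section 3 proves Theorem 1. Section 4 gives a general normal approximation bound, from which Section 5 derives Theorems 2 and 3. The technical lemmas are collected in Section 6.

Throughout, $\varepsilon$ is small. The constants $C,c>0$ depend only on $H$, $d$ and any indicated subscripts. We write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$ and $\operatorname{sd}$ for the standard deviation. We always put $y=|t-s|$ and $\bar r=r\vee\eta$.

## 2. Decomposition of the self-intersection local time by scales

Let $W$ be an $\mathbb R^d$-valued white noise on $(0,\infty)\times\mathbb R$. Set $\phi(x)=c_H(1-2|x|)^+$ and
$$k_{s,t}(r,x)=r^{H-1}\big[\phi((t-x)/r)-\phi((s-x)/r)\big].$$
Then
$$|k_{s,t}(r,x)|\le Cr^{H-1}(1\wedge y/r)\big(\mathbf 1_{\{|t-x|\le r/2\}}+\mathbf 1_{\{|s-x|\le r/2\}}\big).\tag{3}$$
Also $\int k_{s,t}^2\,dx=r^{2H-1}\psi(y/r)$ with $\psi(z)\asymp1\wedge z^2$. We choose $c_H$ so that the integral of this over $r$ is $y^{2H}$. We may then assume $B_t=\int k_{0,t}\,dW$, $t\in\mathbb R$.

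Let $\mathcal F_r$ be generated by the noise on $(r,\infty)\times\mathbb R$. Put $B^r_t=\mathbb E(B_t|\mathcal F_r)$ and $\Delta^r_{s,t}=B^r_t-B^r_s$. Then $B_t-B^r_t=Z^r_t-Z^r_0$, where
$$Z^r_t=\int_{\rho\le r}\rho^{H-1}\phi((t-x)/\rho)\,W(d\rho,dx).$$
The variance $v_r(y)$ of a component of $Z^r_t-Z^r_s$ satisfies
$$v_r(y)\asymp(y\wedge r)^{2H},\qquad 0\le y^{2H}-v_r(y)\le Cy^2r^{2H-2}.\tag{4}$$
The support of $\phi$ gives a form of local nondeterminism:
$$Z^r_t\sim N(0,cr^{2H}I_d)\ \text{ is independent of }\ \mathcal F_r\vee\sigma(Z^r_s:|s-t|\ge r).\tag{5}$$

The process $B^r$ is absolutely continuous, with stationary derivative $\dot B^r_t=\int_{\rho>r}\rho^{H-2}\phi'((t-x)/\rho)\,dW$. With $\chi(z)=\int\phi'(x)\phi'(x+z)\,dx$, each component of $\dot B^r$ has the continuous covariance
$$\Gamma_r(z)=\int_r^\infty\rho^{2H-3}\chi(z/\rho)\,d\rho=r^{2H-2}\Gamma_1(z/r).\tag{6}$$
Since $\mathbb E(p_v(B_t-B_s)|\mathcal F_r)=p_{v+v_r(y)}(\Delta^r_{s,t})$, we also have
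$$p_v(\Delta^r_{s,t})\le C\,\mathbb E(p_v(B_t-B_s)|\mathcal F_r)\qquad\text{for }v\ge r^{2H}.\tag{7}$$

Let $\mathcal T=\{0<s<t<1\}$. For a Borel weight $\omega:\mathcal T\to[-1,1]$, define
$$X=X(\omega)=\int_{\mathcal T}\omega(s,t)\,[p_\varepsilon(B_t-B_s)-\mathbb Ep_\varepsilon(B_t-B_s)]\,ds\,dt .$$
Itô's formula, with $r$ decreasing, gives $M_r:=\mathbb E(X|\mathcal F_r)=\int_{\rho>r}u_\rho(x)\cdot W(d\rho,dx)$, where
$$u_r(x)=\int_{\mathcal T}\omega(s,t)\,\nabla p_{\varepsilon+v_r(y)}(\Delta^r_{s,t})\,k_{s,t}(r,x)\,ds\,dt.\tag{8}$$
Put $q_r=\int|u_r(x)|^2dx$. The Burkholder–Davis–Gundy inequality, with the constant of Carlen and Krée (1991), reads
$$\|M_r\|_n\le2\sqrt n\,\Big\|\Big(\int_r^\infty q_\rho\,d\rho\Big)^{1/2}\Big\|_n,\qquad n\ge2,\ r\ge0.\tag{9}$$

We bound (8) in two regions. All time variables below range over $[0,1]$. By (3), (4) and $|\nabla p_v(z)|\le Cv^{-d/2-1}|z|$, the pairs with $y\le r$ contribute at most
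$$Cr^{H-2}\int_{|t-x|\le2r}dt\int_0^{r\wedge t}|\omega(t-y,t)|\,y\,(\eta+y)^{-Hd-2H}|\Delta^r_{t-y,t}|\,dy.\tag{10}$$
Let $u'_r$ be the contribution of these pairs if $r>\eta$, and let $u'_r=0$ if $r\le\eta$. Put $u''_r=u_r-u'_r$, which vanishes for $r>1$.

In $u_r''$ we have $\varepsilon+v_r(y)\asymp\bar r^{2H}$. Hence, for a fixed large $K$, the gradient in (8) is bounded by $C\bar r^{-H}\pi(s,t)$, where $\pi(s,t)=p_{K\bar r^{2H}}(\Delta^r_{s,t})$. Extending $\omega$ symmetrically, we get
$$|u''_r(x)|\le C(r/\bar r)^H\,r^{-1}\int_{|t-x|\le r}dt\int_0^1|\omega(s,t)|\,\pi(s,t)\,ds.\tag{11}$$
The Malliavin derivative $D_{r,x}X$ is given by (8) with $\nabla p_\varepsilon(B_t-B_s)$ as the gradient. For $r\le\eta$ it also satisfies (11), with $B$ in place of $B^r$ in $\pi$.

Write $[f]_n=\big\|\,\|f\|_{L^2(\mathbb R)}\big\|_n$ and
$$\nu(r)=r^{2H-2}(1\wedge r^{-1}),\qquad A(r)=(2\pi)^{-d/2}\int_0^{r\wedge1}y^2(\varepsilon+y^{2H})^{-d/2-1}dy.$$

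**PROPOSITION 4.** *Suppose that, on $\mathcal T$, $\omega(s,t)$ vanishes unless $t$ lies in an interval $J\subset[0,1]$ of length $h$. Then, for all integers $n\ge2$,*
$$[u'_r]_n\le C\sqrt{nh}\;r^{H-1}\nu(r)^{1/2}A(r),\qquad [u''_r]_n\le C\sqrt h\,(r/\bar r)^H\,n\int_0^{1/n}(\bar r+y)^{-Hd}dy.$$

PROOF. Young's inequality, applied with $\|G\|_{L^2}$ for $r\le1$ and with $\|G\|_{L^1}$ for $r>1$, gives
$$\Big\|r^{H-2}\int_0^1\mathbf 1_{\{|t-\cdot|\le2r\}}|G(t)|\,dt\Big\|_{L^2(\mathbb R)}\le C\nu(r)^{1/2}\|G\|_{L^2[0,1]}.\tag{12}$$
By (4), $\|\Delta^r_{s,t}\|_n\le C\sqrt n\,yr^{H-1}$. So the inner integral in (10) has $L^n$ norm at most $C\sqrt n\,r^{H-1}A(r)\mathbf 1_J(t)$. Minkowski's inequality now yields the first bound.

For the second, it suffices to estimate the $L^2(dt)$ norm of the inner integral in (11). Put $\Pi(s)=\int_0^1p_{3K\bar r^{2H}}(\Delta^r_{s,t})\,dt$. That inner integral is at most $C\mathbf 1_J(t)\Pi(t)+\int_J\pi(s,t)\,ds$. Since $p_v(z)p_v(z')\le Cp_{3v}(z)p_{3v}(z-z')$,
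$$\int_0^1\Big(\int_J\pi(s,t)\,ds\Big)^2dt=\int_J\int_J\int_0^1\pi(s,t)\pi(s',t)\,dt\,ds'\,ds\le C\int_J\Pi(s)^2ds.$$
Thus $[u_r'']_n\le C\sqrt h\,(r/\bar r)^H\sup_s\|\Pi(s)\|_n$. We conclude by (7) and Lemma 7. □

## 3. Tails and polymer measure, case $Hd<3/2$

PROOF OF THEOREM 1. Here $H<3/4$, $Hd+2H<3$ and $\theta>1/2$.

*Step 1: moments.* We have $A(r)\le C(r\wedge1)^{3-Hd-2H}$. Proposition 4 with $\omega=1$ therefore gives $\int_0^\infty[u_r']_n^2\,dr\le Cn$. After rescaling $r$ and $y$ by $n$, it also gives
$$\int_0^\infty[u''_r]_n^2\,dr\le Cn^{2Hd-1}\int_0^\infty\Big(\int_0^1(r+y)^{-Hd}dy\Big)^2dr.$$
The last integral is finite because $1/2<Hd<3/2$. By (9),
$$\sup_\varepsilon\|\ell_\varepsilon\|_n\le Cn^{Hd}.\tag{13}$$
So the $L^2$ convergence of Hu and Nualart (2005, Theorem 1) holds in every $L^n$. Markov's inequality gives $\mathbb P(\ell>x)\le C\exp(-cx^{1/(Hd)})$.

*Step 2: the lower tail at one scale.* In Steps 2 and 3, if $H=1/2$ (so that $Hd=1$), we replace $\theta$ by $3/4$. For $L\le1$ let $X_L=X(\mathbf 1_{\{L/2<y\le L\}})$. We claim that
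$$\mathbb P(X_L<-zL^{1-Hd})\le C\exp\big(-c\min(z^2/L,\ z/L^\theta)\big),\qquad z>0.\tag{14}$$
We treat $X_L-M_L$ and $M_L=\mathbb E(X_L|\mathcal F_L)$ separately.

Let $Y_i\ge0$ be the integral of $p_\varepsilon(B_t-B_s)$ over the part of $\mathcal T$ where $L/2<y\le L$ and $iL<t\le(i+1)L$. At most $2/L$ of these are nonzero. Given $\mathcal F_L$, those with $i$ in one residue class modulo 3 are independent. By Lemma 8, $\mathbb E(Y_i^2|\mathcal F_L)\le CL^{4-2Hd}$.

Any $Y\ge0$ satisfies $\mathbb Ee^{-b(Y-\mathbb EY)}\le e^{b^2\mathbb EY^2/2}$ for $b\geq0$. Applying this conditionally, with Hölder's inequality over the three classes, we obtain
$$\mathbb Ee^{-b(X_L-M_L)}\le\exp(Cb^2L^{3-2Hd}).$$
This gives the bound (14) for $X_L-M_L$.

For $r>L$, (10) and (12) give
$$\Big(\int_L^\infty q_r\,dr\Big)^{1/2}\le CL^{3-Hd-2H}\mathcal N,\qquad\mathcal N^2=\int_L^\infty\nu(r)\|\dot B^r\|^2_{L^2[0,1]}\,dr.$$
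By (6), $\mathbb E\mathcal N^2\le CL^{4H-3}$. Put $\bar\nu=\int_L^\infty\nu(r)\,dr$, so that $\bar\nu\le CL^{\theta+2H-2}$.

If $W$ is replaced by a function of unit $L^2$ norm, the adjoint of (12) and the Cauchy–Schwarz inequality bound $\|\dot B^r\|_{L^2[0,1]}^2$ by $C\bar\nu$ for $r>L$. Hence the seminorm $\mathcal N$ is $C\bar\nu$-Lipschitz in the noise. Gaussian concentration gives $\|\mathcal N\|_n\le C(L^{2H-3/2}+\sqrt n\,\bar\nu)$. By (9),
$$\|M_L\|_n\le CL^{1-Hd}(\sqrt{nL}+nL^\theta).$$
Markov's inequality completes the proof of (14).

*Step 3: summing the scales.* As in Nelson (1966) and Varadhan (1969), we use positivity at large scales. For $0<h\le1$,
$$\ell_\varepsilon\ge-C\int_h^1y^{-Hd}dy+\sum_{i\ge0}X_{2^{-i}h}.$$
Fix $b\in(Hd-1,1/2)$, and apply (14) with $L=2^{-i}h$ and $z=2^{-ib}$. The thresholds $zL^{1-Hd}$ add up to $Ch^{1-Hd}$. The minimum in (14) is at least $2^{ci}h^{-\theta}$. Therefore, uniformly in $\varepsilon$,
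$$\mathbb P\Big(\ell_\varepsilon<-Ch^{1-Hd}-C\int_h^1y^{-Hd}dy\Big)\le C\exp(-ch^{-\theta}).$$
For large $x$, this bounds $\mathbb P(\ell_\varepsilon<-x)$ by $C\exp(-e^{cx})$ if $Hd=1$, and by $C\exp(-cx^{\theta/(Hd-1)})$ if $Hd>1$. The same bounds hold for $\ell$.

Since $\theta>Hd-1$, we get $\sup_\varepsilon\mathbb Ee^{-g\ell_\varepsilon}<\infty$ for every $g>0$. Uniform integrability proves (i). It remains to bound the two probabilities in (ii) from below.

*Step 4: sharpness of the upper tail.* Let $G=\exp(-\frac12n^{2H}\sum_{j=1}^n|B_{j/n}|^2)$ and $d\mathbb Q=G\,d\mathbb P/\mathbb EG$. Let $R$ be the correlation matrix of the $n$ increments of a component of $B$ on this grid, and let $S$ be the lower triangular matrix of ones. Hadamard's inequality gives
$$(\mathbb EG)^{-2/d}=\det(I+SRS^{\mathsf T})=\det\big(S^{-1}(S^{-1})^{\mathsf T}+R\big)\le3^n.$$

Under $\mathbb Q$, the process $B$ is centered Gaussian with i.i.d. components and a smaller covariance than under $\mathbb P$. Each component of $B_{j/n}$ has variance at most $n^{-2H}$. So each component of $B_t-B_s$ has variance at most $\min(y^{2H},16n^{-2H})$.

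Consequently, every pair $(s,t)$ contributes a nonnegative amount to $\mathbb E_{\mathbb Q}\ell_\varepsilon$. Keeping only $y\ge1/2$ and letting $\varepsilon\to0$, we find
$$cn^{Hd}-C\le\mathbb E_{\mathbb Q}\ell\le(\mathbb EG)^{-1/n}\|\ell^+\|_n\le3^{d/2}\|\ell^+\|_n.$$
By (13) and the Paley–Zygmund inequality for $(\ell^+)^n$, we get $\mathbb P(\ell>cn^{Hd})\ge e^{-Cn}$ for large $n$, as required.

*Step 5: sharpness of the lower tail.* Take $\zeta\in C_c^\infty(\mathbb R)$ equal to 1 on $[0,1]$, a unit vector $e$ and a small $h>0$. Set
$$f(t)=h^{H-1}t\,\zeta(t)e\quad\text{if }H\ge\tfrac12,\qquad f(t)=h^H\sin(t/h)\,\zeta(t)e\quad\text{if }H<\tfrac12.$$
By the spectral representation of $B$, the squared Cameron–Martin norm of $f$ is at most $C\int|\hat f(\xi)|^2|\xi|^{1+2H}d\xi\le Ch^{-\theta}$.

Moreover, $|f(t)-f(s)|\ge ch^H$ on a subset of $\mathcal T\cap\{h<y<2h\}$ of measure at least $ch$. So, for $\eta\le h$, shifting $B$ by $f$ lowers the mean of $I_\varepsilon$ by
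$$\int_{\mathcal T}\big[p_{\varepsilon+y^{2H}}(0)-p_{\varepsilon+y^{2H}}(f(t)-f(s))\big]ds\,dt\ge ch^{1-Hd}.$$
The Cameron–Martin formula, Jensen's inequality and (i) give $\log\mathbb Ee^{-g\ell}\ge cgh^{1-Hd}-Ch^{-\theta}$.

Put $\kappa=\theta/(1+\theta-Hd)$. Optimizing in $h$, and using Step 3 for the reverse bound, we obtain $\log\mathbb Ee^{-g\ell}\asymp g^\kappa$ as $g\to\infty$. The Paley–Zygmund inequality for $e^{-g\ell}$ then yields $\mathbb P(\ell<-cg^{\kappa-1})\ge e^{-Cg^\kappa}$. Since $\kappa/(\kappa-1)=\theta/(Hd-1)$, the proof is complete. □

## 4. Normal approximation via the scale martingale

In this section $X$ is any centered functional of $W$ in the Sobolev space $\mathbb D^{1,2}$. Let $u_r(x)=\mathbb E(D_{r,x}X|\mathcal F_r)$ be its Clark–Ocone integrand, and define $M_r$ and $q_r$ as before. Set
$$V_r=\mathbb E(X-M_r)^2=\int_0^r\mathbb Eq_\rho\,d\rho,\qquad\tilde q_r=\int u_r(x)\cdot D_{r,x}X\,dx.$$
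Write $P_vf(z)=\mathbb Ef(z+\sqrt v\,N)$ with $N\sim N(0,1)$. Note that $M_\infty=0$ and $V_\infty=\operatorname{Var}X$.

The next result combines smoothing by the remaining variance, as in Bolthausen (1982), with the Malliavin–Stein method.

**PROPOSITION 5.** (i) *If $Y$ is $\mathcal F_\rho$-measurable and $|Y|\le1$, then*
$$\big|\mathbb E[Y(e^{iX}-e^{iM_\rho-V_\rho/2})]\big|\le\frac12\int_0^\rho\operatorname{sd}(q_r)\,dr.$$

(ii) *If $V_\eta>0$, $\eta\le\rho\le\infty$, and $f$ is Borel with $|f|\le1$, then*
$$|\mathbb Ef(X)-\mathbb EP_{V_\rho}f(M_\rho)|\le\frac4{V_\eta}\int_0^\eta\operatorname{sd}(\tilde q_r)\,dr+C\int_\eta^\rho\frac{\|M_r\|_2\operatorname{sd}(q_r)}{V_r^{3/2}}\,dr.\tag{15}$$

PROOF. By Itô's formula, as $r$ decreases, $P_{V_r}f(M_r)$ is a martingale plus a drift with density
$$\tfrac12(P_{V_r}f)''(M_r)\,(q_r-\mathbb Eq_r).$$
Taking $f(z)=e^{iz}$ gives (i).

For (ii), use this formula on $[\eta,\rho]$. Since $q_r-\mathbb Eq_r$ is centered, subtracting $(P_{V_r}f)''(0)$ from $(P_{V_r}f)''(M_r)$ does not change the mean of the drift. As $|(P_vf)'''|\le Cv^{-3/2}$, the last term of (15) bounds $|\mathbb EP_{V_\eta}f(M_\eta)-\mathbb EP_{V_\rho}f(M_\rho)|$.

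Now put $F=X-M_\eta$ and $Q=\int_0^\eta\tilde q_r\,dr$, so that $\mathbb EQ=V_\eta$. Integration by parts in the noise on $(0,\eta]\times\mathbb R$ gives
$$\mathbb E(Fg(F)|\mathcal F_\eta)=\mathbb E(g'(F)Q|\mathcal F_\eta)$$
for $g\in C^1$ with bounded derivative. By Stein's bound [Nourdin and Peccati (2012), Theorems 3.3.1 and 5.1.3], such an identity puts the conditional law of $F$ within $2V_\eta^{-1}\mathbb E(|Q-V_\eta|\,|\mathcal F_\eta)$ of $N(0,V_\eta)$ in total variation. Hence the first term of (15) bounds $|\mathbb Ef(X)-\mathbb EP_{V_\eta}f(M_\eta)|$. □

## 5. Proofs of Theorems 2 and 3

Assume $3/(2d)\le H\le3/4$, and define
$$w(r)=\begin{cases}(r/\eta)^H\eta^{1-Hd},&r\le\eta,\\ r^{H-1}\nu(r)^{1/2}A(r),&r>\eta.\end{cases}$$
For $\eta\le r\le1$,
$$A(r)\asymp\begin{cases}r^{3-Hd-2H},&Hd+2H<3,\\ \log(er/\eta),&Hd+2H=3,\\ \eta^{3-Hd-2H},&Hd+2H>3.\end{cases}\tag{16}$$
Let $\lambda(r)=\log(er/\eta)$ if $Hd+2H=3$, and $\lambda(r)=1$ otherwise. The first case occurs only when $d=2$ or $\beta\ge3/10$. Then
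$$w(r)^2\asymp\eta^{3-2Hd}(r/\eta)^{-2\beta}\lambda(r)^2r^{-1}\quad(\eta\le r\le1),\qquad w(r)=A(1)r^{2H-5/2}\quad(r\ge1).\tag{17}$$
Integrating gives, for each fixed $\rho>0$,
$$\int_0^\eta w^2\asymp\eta^{3-2Hd},\qquad\int_0^\infty w^2\asymp a_\varepsilon^2,\qquad\int_\rho^\infty w^2\le C_\rho A(1)^2=o(a_\varepsilon^2).\tag{18}$$

For $r\le1$ we have $(r/\bar r)^H\bar r^{1-Hd}\le Cw(r)$. So, for $\omega$ as in Proposition 4, that proposition and (9) give
$$\|q_r\|_n\le C_nh\,w(r)^2,\qquad\|M_r\|_n^2\le C_nh\int_r^\infty w^2,\qquad\|X(\omega)\|_n\le C_n\sqrt h\,a_\varepsilon.\tag{19}$$
Put $\gamma=1/2$ if $\beta>0$, and $\gamma=1/4$ if $\beta=0$. Lemma 10 shows that, for every weight $\omega$,
$$\operatorname{sd}(q_r)\le Cw(r)^2(\bar r\wedge1)^\gamma\quad(r>0),\qquad\operatorname{sd}(\tilde q_r)\le Cw(r)^2\eta^\gamma\quad(r\le\eta).\tag{20}$$

**PROPOSITION 6.** *Let $X=\ell_\varepsilon$ and $V=\operatorname{Var}X$. Then $V_\eta\ge c\eta^{3-2Hd}$ and $V/a_\varepsilon^2\to\sigma^2\in(0,\infty)$. For $d=2$, $\sigma=1/(12\pi)$.*

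PROOF. Since $Z^\eta$ is independent of $\mathcal F_\eta$, we have $V_\eta\ge\operatorname{Var}\mathbb E(X|Z^\eta)$. A Gaussian computation gives
$$\operatorname{Var}\mathbb E(X|Z^\eta)=(2\pi)^{-d}\int_{\mathcal T^2}\big[(bb'-\mu^2)^{-d/2}-(bb')^{-d/2}\big]\,ds\,dt\,ds'\,dt'.$$
Here $b=\varepsilon+(t-s)^{2H}$, $b'=\varepsilon+(t'-s')^{2H}$, and $\mu$ is the covariance of the two corresponding increments of a component of $Z^\eta$. The integrand is nonnegative. It is at least $c\eta^{-2Hd}$ when $\eta\le y\le2\eta$ and $|s-s'|\vee|t-t'|\le c\eta$, a set of measure at least $c\eta^3$. This proves the first claim.

*Case $H<3/4$.* Theorem 2 of Hu and Nualart (2005) states that $\ell_\varepsilon/a_\varepsilon$ converges in law to $N(0,\sigma^2)$. Their formulas (40) and (42) show that $\sigma>0$. By (19), the variances converge too.

*Case $H=3/4$.* Let
$$u^0_r(x)=-r^{H-2}\int_0^1\dot B^r_t\,\phi'((t-x)/r)\,dt.\tag{21}$$
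As $r\to0$,
$$[u_r^0]_2^2=d\,r^{2H-3}\int_0^1\!\!\int_0^1\Gamma_r(t-t')\chi((t-t')/r)\,dt\,dt'\sim\frac dr\int\Gamma_1\chi.$$
For $z>1$, $v_1(z)$ is constant, so $\Gamma_1(z)=\frac12(z^{2H})''=\frac38z^{-1/2}$. Since $\chi$ is supported in $[-1,1]$, (6) gives
$$\int\Gamma_1\chi=-\frac12\,\partial_r\Big|_{r=1}\int_{-2}^2\Gamma_r^2=-\frac12\,\partial_r\Big|_{r=1}\int_{-2/r}^{2/r}\Gamma_1^2=2\Gamma_1(2)^2=\frac9{64}.$$

By Lemma 11, $\mathbb Eq_r\sim\frac{9d}{64}A(r)^2/r$ when $r\to0$ and $r/\eta\to\infty$. For fixed $b>1$, the ranges $r<b\eta$ and $r>1/b$ contribute $o(a_\varepsilon^2)$ to $V$, by (17)–(19). Hence
$$V\sim\frac{9d}{64}\int_\eta^1A(r)^2\,\frac{dr}r.$$
If $d\ge3$, then $\varepsilon^{d/2-1}A(r)$ has a positive limit as $r/\eta\to\infty$, and the claim follows. If $d=2$, then $A(r)\sim(2\pi)^{-1}\log(r/\eta)$. Since $\eta=\varepsilon^{2/3}$,
$$V\sim\frac9{32}\cdot\frac1{4\pi^2}\cdot\frac{\log^3(1/\eta)}3=\frac{\log^3(1/\varepsilon)}{144\pi^2}.\qquad\square$$

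PROOF OF THEOREM 2. By (2) it suffices to work on $[0,1]$.

*Step 1: tightness.* By (19), for every $n$ and $0\le S<T\le1$,
$$\|\ell_\varepsilon(T)-\ell_\varepsilon(S)\|_n\le C_na_\varepsilon(T-S)^{1/2}.$$
Kolmogorov's criterion bounds all moments of the $C^\alpha$ norm of $\ell_\varepsilon/a_\varepsilon$, for every $\alpha<1/2$. Tightness follows from the compact embeddings between Hölder spaces.

*Step 2: covariances.* By (2) and Proposition 6, $\operatorname{Var}\ell_\varepsilon(T)\sim\sigma^2Ta_\varepsilon^2$. For $S<T$ write
$$\ell_\varepsilon(T)=\ell_\varepsilon(S)+\ell'+R,\qquad \ell'=X(\mathbf 1_{\{S<s<t<T\}}),\quad R=X(\mathbf 1_{\{s<S<t<T\}}).$$
By (19), the part of $R$ with $t\le S+h$ has $L^2$ norm at most $C\sqrt h\,a_\varepsilon$. On the rest we have $y>h$, so it splits into finitely many sets of the kind treated in Lemma 8. Its variance is therefore at most $C_h\int_0^1\rho(\eta+\rho)^{-Hd}d\rho$. This is bounded if $Hd<2$, and is $O(\eta^{2-Hd}\log(1/\eta))$ otherwise. In both cases it is $o(a_\varepsilon^2)$.

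Since $h$ is arbitrary, $\|R\|_2=o(a_\varepsilon)$. As $\ell'$ has the law of $\ell_\varepsilon(T-S)$, comparing variances gives $\operatorname{Cov}(\ell_\varepsilon(S),\ell')=o(a_\varepsilon^2)$. Thus $\operatorname{Cov}(\ell_\varepsilon(S),\ell_\varepsilon(T))/a_\varepsilon^2\to\sigma^2S$.

*Step 3: identification of the limit.* Let $F_\varepsilon=\sum_jc_j\ell_\varepsilon(T_j)/a_\varepsilon$ be a finite linear combination. Then $a_\varepsilon F_\varepsilon$ is a fixed multiple of some $X(\omega)$, and $\operatorname{Var}F_\varepsilon\to v:=\sigma^2\sum_{j,k}c_jc_k(T_j\wedge T_k)$.

By (18) and (19), $\mathbb E(F_\varepsilon|\mathcal F_\rho)\to0$ in $L^2$ for fixed $\rho$. Also by (18), $\int_0^\infty w(r)^2(\bar r\wedge1)^\gamma dr=o(a_\varepsilon^2)$. Proposition 5(i) and (20) now yield
$$\mathbb E(Ye^{iF_\varepsilon})\to e^{-v/2}\,\mathbb EY$$
for every bounded $\mathcal F_\rho$-measurable $Y$ and every $\rho>0$. By density in $L^1$, this holds for all bounded functionals $Y$ of $W$. The joint limit is therefore as stated. □

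PROOF OF THEOREM 3. Apply (15) to $X=\ell_\varepsilon$ with $\rho=\infty$. By (18), (20) and Proposition 6, the first term is at most $C\eta^\gamma\le C\delta_\varepsilon$. Call the integrand in the second term $E(r)$.

*Case $\beta>0$.* Using $V_r\ge V_\eta$, (17), (19) and (20), we get
$$E(r)\le C(r/\eta)^{-3\beta}\lambda(r)^3r^{-1/2}\quad(\eta\le r\le1),\qquad E(r)\le C\eta^{3\beta}\lambda(1)^3r^{4H-5}\quad(r\ge1).$$
Here $\lambda\equiv1$ unless $\beta\ge3/10$. Integration gives $\int_\eta^\infty E\le C\delta_\varepsilon$.

*Case $\beta=0$.* Put $\Lambda=\log(1/\eta)$. Then $V\asymp A(1)^2\Lambda$. For $\eta\le r\le1$,
$$w(r)^2\le CA(1)^2/r,\qquad\|M_r\|_2^2\le CA(1)^2\log(e/r).$$
So there is $b\in(0,1)$ such that $V_r=V-\|M_r\|_2^2\ge V/2$ for $r\ge\eta^b$. Consequently,
$$E(r)\le C\Lambda^{-3/2}r^{-3/4}\log^{1/2}(e/r)\quad(\eta^b\le r\le1),\qquad E(r)\le C\Lambda^{-3/2}r^{4H-5}\quad(r\ge1).$$
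On $[\eta,\eta^b]$ we use $V_r\ge V_\eta\ge cV\Lambda^{-3}$, which multiplies the first bound by $C\Lambda^{9/2}$. That range contributes $O(\eta^{b/4}\Lambda^4)=o(\delta_\varepsilon)$. This proves the upper bound.

*The lower bound.* Let $H>2/3$. Then $Hd+2H\ge3$ and $\beta=3/2-2H<1/6$. In particular $\eta^\gamma=o(\delta_\varepsilon)$. The estimates above, used in (15) with $\rho$ finite, show that
$$\lim_{\rho\to0}\ \limsup_{\varepsilon\to0}\ \delta_\varepsilon^{-1}\sup_{|f|\le1}|\mathbb Ef(X)-\mathbb EP_{V_\rho}f(M_\rho)|=0.\tag{22}$$

Fix $\rho\le1$. Uniformly in $r\ge\rho$, we have $A(r)/A(1)\to1$. By Lemma 11 and Itô's formula, we have in $L^2$
$$\frac{M_\rho}{A(1)}\to\int_{r>\rho}u^0_r\cdot dW=-R_\rho,\qquad R_\rho:=\frac12\int_0^1\big(|\dot B^\rho_t|^2-\mathbb E|\dot B^\rho_t|^2\big)dt.$$
By (18) and (19), the left side is bounded in $L^4$, so its third moment converges too.

Let $K_\rho$ be the operator on $L^2[0,1]$ with kernel $\Gamma_\rho(t-t')$. By (6), $K_\rho\ge K_1\ge0$. Hence
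$$\mathbb ER_\rho^3=d\operatorname{tr}K_\rho^3\ge d\operatorname{tr}K_1^3>0.$$
Set $m_\varepsilon=A(1)/\sqrt V$. By (16), $m_\varepsilon^3\asymp\delta_\varepsilon$. For $f(z)=\sin(z/\sqrt V)$, Taylor's formula gives
$$\mathbb EP_{V_\rho}f(M_\rho)=e^{-V_\rho/(2V)}\,\mathbb E\sin(M_\rho/\sqrt V)=\tfrac16e^{-1/2}m_\varepsilon^3\,(\mathbb ER_\rho^3+o(1)).$$
Choosing $\rho$ small in (22), we get $\mathbb E\sin(X/\sqrt V)\ge c\delta_\varepsilon$. The corresponding expectation under $N(0,1)$ is zero, so the lower bound follows. □

REMARK 1. The convergence of the polymer measures in Theorem 1 fails at $Hd=3/2$, and throughout the range of Theorem 2. Indeed, Theorem 2 gives $\mathbb Ee^{-g\ell_\varepsilon}\ge c_be^{2gba_\varepsilon}$ for every $b>0$ and small $\varepsilon$. Since $a_\varepsilon\to\infty$, the density $e^{-g\ell_\varepsilon}/\mathbb Ee^{-g\ell_\varepsilon}$ tends to zero uniformly on $\{\ell_\varepsilon\ge-ba_\varepsilon\}$. It therefore tends to zero in probability.

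## 6. Technical lemmas

The first two lemmas are standard consequences of local nondeterminism, in the forms we need.

**LEMMA 7.** *For $b>0$, $t\in[0,1]$ and integers $n\ge1$,*
$$\Big\|\int_0^1p_{b^{2H}}(B_t-B_s)\,ds\Big\|_n\le Cn\int_0^{1/n}(b+y)^{-Hd}dy.$$

PROOF. The processes $B_{t\pm s}-B_t$ are fractional Brownian motions, so we may take $t=0$. Let $0=s_0<s_1<\dots<s_n$. The quantity $\mathbb E\prod_ip_{b^{2H}}(B_{s_i})$ is the density at zero of $(B_{s_i}+b^HN_i)_{i\le n}$, where the $N_i$ are independent standard Gaussian vectors. By successive conditioning and (5), it is at most $C^n\prod_i(b+s_i-s_{i-1})^{-Hd}$.

Since $1\le e^{n(1-s_n)}$, the $n$th moment is at most
$$n!\,C^n\Big(\int_0^\infty e^{-ny}(b+y)^{-Hd}dy\Big)^n.$$
As $(b+y)^{-Hd}$ decreases, the last integral is at most $2\int_0^{1/n}(b+y)^{-Hd}dy$. □

**LEMMA 8.** *Let $J$ be an interval of length at most $5L$, and let $\mathcal D$ be a Borel subset of $\{(s,t)\in J^2:L/2<t-s\le L\}$. For $b>0$,*
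$$\mathbb E\Big[\Big(\int_{\mathcal D}p_{b^{2H}}(B_t-B_s)\,ds\,dt\Big)^2\Big|\mathcal F_L\Big]\le CL^{2-Hd}\int_0^L\rho\,(b+\rho)^{-Hd}d\rho.$$

PROOF. Fix $(s,t),(s',t')\in\mathcal D$. Let $\Sigma$ be the covariance matrix of the two corresponding increments of a component of $Z^L$. The conditional mean of the product of the two heat kernels is a value of a Gaussian density. It is thus at most $\det(b^{2H}I+\Sigma)^{-d/2}$.

Put $\rho=\min(L/4,\ |s-s'|\vee|t-t'|)$. One of $s',t'$ is at distance at least $\rho$ from the other three points. Otherwise, since both intervals are longer than $2\rho$, we would have $|s-s'|<\rho$ and $|t-t'|<\rho$, contrary to the definition of $\rho$.

By (5), the second increment therefore has conditional variance at least $c\rho^{2H}$ given the first. By (4), the first has variance at least $cL^{2H}$. So the determinant is at least $cL^{2H}(b+\rho)^{2H}$. Integrating in $(s',t')$ and then in $(s,t)$ gives the result. □

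The next lemma is a variant of Gebelein's inequality. A functional is called *even* if it is invariant under $W\mapsto-W$.

**LEMMA 9.** *Let $r\le L$ and $m\ge1$. Let $J,J'$ be intervals of length $5L$ at distance at least $mL$. If $S,S'$ are even, square integrable functionals of the increments of $(B,B^r)$ on $J$ and $J'$, respectively, then*
$$|\operatorname{Cov}(S,S')|\le Cm^{4H-4}\|S\|_2\|S'\|_2.$$

PROOF. By scaling, take $L=1$. Let $\mathcal G$ be the Gaussian space spanned by the increments on $J$. We first show that
$$\|\mathbb E(G|\mathcal F_m)\|_2\le Cm^{H-1}\|G\|_2,\qquad G\in\mathcal G.\tag{23}$$
It suffices to treat a finite combination of increments of one component. There is then a step function $g$, supported in $J$, such that $\mathbb E(G|\mathcal F_R)$ is the integral of $g$ against that component of $\dot B^R$, for all $R\ge1$.

By Plancherel's identity, its variance is a constant times $\int|\hat g|^2f_R$, where
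$$f_R(\xi)=|\xi|^{1-2H}\int_{R|\xi|}^\infty z^{2H}|\hat\phi(z)|^2dz\asymp|\xi|^{1-2H}(1+R|\xi|)^{2H-3}.$$
Here we used $|\hat\phi(z)|^2=c\,z^{-4}\sin^4(z/4)$. On $|\xi|\ge1$ we have $f_m\le Cm^{2H-3}f_1$. Also $\int f_m=Cm^{2H-2}$.

Choose $\zeta\in C_c^\infty$ equal to 1 on $J$, so that $\hat g=c\,\hat g*\hat\zeta$. For $|\xi|\le1$,
$$|\hat g(\xi)|^2\le C\int|\hat g|^2f_1\cdot\int\frac{|\hat\zeta(\xi-z)|^2}{f_1(z)}\,dz\le C\int|\hat g|^2f_1,$$
because $1/f_1$ is locally integrable and grows polynomially. Altogether, $\int|\hat g|^2f_m\le Cm^{2H-2}\int|\hat g|^2f_1\le Cm^{2H-2}\|G\|_2^2$. This is (23).

On the $j$th chaos over $\mathcal G$, conditional expectation acts as the $j$th tensor power of its restriction to $\mathcal G$ [Janson (1997), Chapter 4]. That restriction has norm at most $\min(1,Cm^{H-1})$. Since $S$ is even, it has no first-chaos component. Hence $\operatorname{sd}(\mathbb E(S|\mathcal F_m))\le Cm^{2H-2}\|S\|_2$, and likewise for $S'$.

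Finally, given $\mathcal F_m$, the variables $S$ and $S'$ depend on disjoint parts of the noise. Their covariance thus equals that of their conditional means, and the lemma follows. □

**LEMMA 10.** *If $3/(2d)\le H\le3/4$, then (20) holds uniformly in $\omega$.*

PROOF. For $r>1$ this follows from (19). Fix $r\le1$ and write $w=w(r)$, $u=u_r$. Let $\tilde u$ denote either $u_r$ or, when $r\le\eta$, $D_{r,\cdot}X$. We must bound $\operatorname{sd}(\int u\cdot\tilde u\,dx)$.

*Step 1: localization.* Let $L_j=2^j\bar r$ for $0\le j\le j_*$, where $j_*$ is the first index with $L_j\ge1$. Define $u^{(j)}$ and $\tilde u^{(j)}$ by restricting $\omega$ to $y\le L_j$, and put $u^{(-1)}=\tilde u^{(-1)}=0$. Set
$$F_j=u^{(j)}\cdot\tilde u^{(j)}-u^{(j-1)}\cdot\tilde u^{(j-1)},\qquad S_{j,i}=\int_{iL_j}^{(i+1)L_j}F_j(x)\,dx.$$
Then $\int u\cdot\tilde u\,dx=\sum_{j,i}S_{j,i}$. For each $j$, at most $C/L_j$ terms are nonzero.

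By (3), $S_{j,i}$ depends only on the increments of $(B,B^r)$ on $J_{j,i}=[(i-2)L_j,(i+3)L_j]$. It is even, because each factor in $F_j$ is odd. Lemma 9 gives
$$\operatorname{sd}\Big(\sum_iS_{j,i}\Big)\le C\,\Theta\,L_j^{-1/2}\max_i\|S_{j,i}\|_2,\tag{24}$$
where $\Theta=1$ if $H<3/4$, and $\Theta=\log^{1/2}(4/\bar r)$ if $H=3/4$.

*Step 2: the size of a block.* The bounds (10) and (11) provide a common majorant $U(x)$ of all the $|u^{(j)}(x)|$ and $|\tilde u^{(j)}(x)|$. By (4), (7) and Lemma 7, $\|U(x)\|_n\le C_nw$ for every $n$. In particular, $\|S_{0,i}\|_2\le C\bar rw^2$.

Let $j\ge1$, $b=\min(Hd,7/4)$ and $\mathcal D=\mathcal T\cap J_{j,i}^2\cap\{L_j/2<y\le L_j\}$. These pairs have $y>r$, so they belong to $u''_r$. Using $\int|k_{s,t}|\,dx\le Cr^H$, then (7) and Lemma 8, we get
$$\Big\|\int_{iL_j}^{(i+1)L_j}|u^{(j)}-u^{(j-1)}|\,dx\Big\|_2\le C(r/\bar r)^H\Big\|\int_{\mathcal D}\pi\Big\|_2\le C(r/\bar r)^H\bar r^{2-Hd}2^{j(2-b)}\le C\bar rw\,2^{j(2-b)}.$$
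The same bound holds for $\tilde u$. For $\kappa>0$,
$$|F_j|\le2^{j\kappa}w\big(|u^{(j)}-u^{(j-1)}|+|\tilde u^{(j)}-\tilde u^{(j-1)}|\big)+2U^2\mathbf 1_{\{U>2^{j\kappa}w\}}.$$
Since $U/w$ has bounded moments of all orders, the last term has $L^2$ norm at most $C_\kappa2^{-j}w^2$. Hence, for all $j\ge0$,
$$\|S_{j,i}\|_2\le C_\kappa\,\bar rw^2\,2^{j(2-b+\kappa)}.$$

*Step 3: summation.* By (24),
$$\operatorname{sd}\Big(\int u\cdot\tilde u\,dx\Big)\le C_\kappa\Theta\,\bar r^{1/2}w^2\sum_{j=0}^{j_*}2^{j(3/2-b+\kappa)}.$$
If $\beta>0$, then $\Theta=1$ and $b>3/2$, so the sum is bounded for small $\kappa$. If $\beta=0$, take $\kappa=1/8$. Both $\Theta$ and the sum are then at most $C\bar r^{-1/8}$. □

**LEMMA 11.** *Suppose $3/(2d)\le H\le3/4$, $Hd+2H\ge3$ and $\omega=1$. With $u^0_r$ as in (21),*
$$[u_r-A(r)u^0_r]_2=o(w(r))\qquad\text{as }(r\wedge1)/\eta\to\infty.$$

PROOF. Put $r_1=r\wedge1$ and fix $\kappa\in(0,1/4)$. By (16), $r_1^{3-Hd-2H}=o(A(r))$. Hence $A(r)-A(\kappa r_1)\le C_\kappa r_1^{3-Hd-2H}=o(A(r))$. The proof of Proposition 4 then shows that the pairs with $y>\kappa r_1$ contribute $o(w(r))$ to $u_r$ in the norm $[\,\cdot\,]_2$.

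Since $k_{s,t}(r,x)=r^{H-2}\int_s^t\phi'((\tau-x)/r)\,d\tau$, the remaining pairs contribute
$$r^{H-2}\int_0^1G(\tau)\phi'((\tau-x)/r)\,d\tau,\qquad G(\tau)=\int_{\mathcal T}\mathbf 1_{\{s<\tau<t,\ y\le\kappa r_1\}}\nabla p_{\varepsilon+v_r(y)}(\Delta^r_{s,t})\,ds\,dt.$$

Let $o_\kappa(1)$ denote quantities that tend to zero with $\kappa$, uniformly in all other variables. On the domain of this integral, (4) and (6) give
$$v_r(y)=(1+o_\kappa(1))y^{2H},\qquad\|\Delta^r_{s,t}\|_6=o_\kappa(1)y^H,\qquad\|\Delta^r_{s,t}-y\dot B^r_\tau\|_2=o_\kappa(1)yr^{H-1}.$$
Insert these in $\nabla p_v(z)=-(2\pi)^{-d/2}v^{-d/2-1}ze^{-|z|^2/(2v)}$. The gradient becomes
$$-(2\pi)^{-d/2}(\varepsilon+y^{2H})^{-d/2-1}\,y\,(\dot B^r_\tau+\mathcal E),\qquad\|\mathcal E\|_2=o_\kappa(1)r^{H-1}.$$

If $\kappa\le\tau\le1-\kappa$, then for each $y$ the admissible $s$ form an interval of length $y$. For such $\tau$,
$$\|G(\tau)+A(\kappa r_1)\dot B^r_\tau\|_2=o_\kappa(1)A(r)r^{H-1}.$$
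For the other $\tau$, this norm is at most $CA(r)r^{H-1}$. By (12), $\limsup\,[u_r-A(r)u_r^0]_2/w(r)=o_\kappa(1)$. Letting $\kappa\to0$ finishes the proof. □
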